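# Measuring Twisted Edges: Plane Hamiltonian Cycles and the Limits of Uncrossing in Simple Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, García, Tejel, Vogtenhuber, and Weinberger conjectured that every generalized twisted drawing of $K_n$ contains a plane Hamiltonian cycle, and they proved this for odd $n$. We prove it for all $n$, together with three conjectured strengthenings. Our tool is a *length function*, a weighting of the edges under which every crossing can be resolved at a profit. Length functions also exist for all separable drawings. They yield a plane spanning tree for every degree sequence, and at least Catalan many plane perfect matchings.

We then show that this method cannot prove Rafla's conjecture, which remains open. There are arbitrarily large simple drawings with a Hamiltonian cycle that no sequence of uncrossing steps makes plane, although every proper induced subdrawing has a length function.

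## 1 Introduction

In a *simple drawing* of a graph, the edges are Jordan arcs, and any two of them have at most one common point, which is an endpoint of both or a proper crossing. A subdrawing without crossings is *plane*. We work on the sphere, denote the vertex set by $V$, and write $D[W]$ for the subdrawing of $D$ induced by $W\subseteq V$.

The central problem on plane subdrawings is Rafla's conjecture [11]. It is the first of the following four statements, each of which has been conjectured for every simple drawing of $K_n$ with $n\ge3$.

- **(H1)** There is a plane Hamiltonian cycle [11].
- **(H2)** Any two vertices are the ends of a plane Hamiltonian path [3].
- **(H3)** Some plane subdrawing with at least $2n-3$ edges contains a Hamiltonian cycle [5].
- **(H4)** For every $3\le k\le n$, some plane $k$-cycle has all remaining vertices on one side [5].

Bergold and Scheucher [6] verified (H1) by computer for $n\le10$. It is also known for cylindrical and strongly c-monotone drawings [3], for convex drawings [5], and for separable drawings [4], which include the convex ones.

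Aichholzer, García, Tejel, Vogtenhuber, and Weinberger [2] showed that every simple drawing of $K_n$ has $\Omega(\sqrt n)$ pairwise disjoint edges and a plane path of length $\Omega(\log n/\log\log n)$; see also Suk and Zeng [13]. Their proofs rest on the following class. A simple drawing is **generalized twisted** if there is a point $O$ such that each ray from $O$ meets each edge at most once, and some ray $r$ from $O$ crosses all edges. They proved (H1) for these drawings when $n$ is odd and conjectured it for all $n$. The even case had been checked for $n\le12$ [6].

**Theorem 1.** *Every generalized twisted drawing of $K_n$ with $n\geq3$ satisfies (H1), (H2), (H3), and (H4).*

For straight-line drawings, (H1) has a classical proof by uncrossing; see, for instance, [15]. Suppose that a Hamiltonian cycle runs through $a,b,\dots,c,d$ in this order, and that its edges $ab$ and $cd$ cross. An *uncrossing step* replaces these edges by $ac$ and $bd$. This is the only other pairing of the four vertices that gives a Hamiltonian cycle, and it makes the cycle shorter. We isolate the property of length that is used here.

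**Definition 2.** A **length function** of a simple drawing of $K_n$ is a real function $w$ on its edges such that, whenever $ab$ crosses $cd$,
$$w(ab)+w(cd)>w(ac)+w(bd)\qquad\text{and}\qquad w(ab)+w(cd)>w(ad)+w(bc).$$

In Section 2 we derive the consequences of a length function and construct one for every separable drawing. In Section 3 we decompose generalized twisted drawings, obtain length functions for them, and prove Theorem 1.

Since length functions exist for such different classes, one might hope that they always exist. That would prove Rafla's conjecture. In Section 4 we show that it is false, and that no test on subdrawings of bounded size detects the failure.

**Theorem 3.** *For every odd $k\ge3$ there is a simple drawing $P_k$ of $K_{2k}$ with the following properties.*

1. *Some Hamiltonian cycle of $P_k$ cannot be made plane by any sequence of uncrossing steps. In particular, $P_k$ has no length function.*
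2. *Every proper induced subdrawing of $P_k$ has a length function.*

*Moreover, $P_3$ has only four plane perfect matchings, whereas every straight-line drawing of $K_6$ has at least five.*

We do not settle Rafla's conjecture for general simple drawings, and we do not improve the general bounds of [2]. Section 5 lists open problems.

## 2 Length Preliminaries

We use two standard facts. A simple drawing of $K_4$ has at most one crossing. The crossing pairs of a simple drawing of $K_n$ are determined by its *rotation system*, which lists the counterclockwise order of the edges around each vertex. Note also that a length function restricts to every induced subdrawing.

For straight-line drawings, part (b) of the next theorem is due to Tamura and Tamura [14], and part (c) to García, Noy, and Tejel [7]. Our proof of (c) uses Rumer's straightening argument [12].

**Theorem 4.** *Let $D$ be a simple drawing of $K_n$, $n\ge3$, that has a length function.*

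- *(a) Every sequence of uncrossing steps is finite. Hence $D$ satisfies (H1).*
- *(b) For all positive integers $(d_v)_{v\in V}$ with sum $2n-2$, some plane spanning tree has degree $d_v$ at every vertex $v$. Hence $D$ satisfies (H2).*
- *(c) If $n=2m$, then $D$ has at least $\frac1{m+1}\binom{2m}{m}$ plane perfect matchings.*

*Proof.* Let $w$ be a length function.

(a) Each step decreases the total weight, and there are finitely many Hamiltonian cycles.

(b) Trees with the given degrees exist. Take one of minimum weight, and suppose that two of its edges cross. Name them $ab$ and $cd$ so that the tree contains a path $a,b,\dots,c,d$. Replacing them by $ac$ and $bd$ gives a lighter spanning tree with the same degrees, a contradiction. For (H2), give the two prescribed vertices degree 1 and all others degree 2.

(c) Let $V=\{1,\dots,2m\}$. For a perfect matching $M$, put $p_M=\prod_{ab\in M,\,a<b}(x_a-x_b)$. By the identity
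$$(x_a-x_b)(x_c-x_d)=(x_a-x_c)(x_b-x_d)-(x_a-x_d)(x_b-x_c),$$
the polynomial of a matching with a crossing is a linear combination of the polynomials of two lighter matchings. Thus the plane matchings span the same space as all matchings.

Every well-formed word of $m$ pairs of parentheses defines a matching. The lexicographically leading monomial of its polynomial is the product of the variables at the opening parentheses. These monomials are distinct, so the space has dimension at least $\frac1{m+1}\binom{2m}{m}$. ∎

Call $S\subseteq V$ a **split** if no edge of $D[S]$ crosses an edge of $D[V\setminus S]$.

A simple drawing is *separable* [4] if every edge $e$ lies on a simple closed curve $\gamma_e$ that contains no further vertex and has at most one point in common with each other edge. It is a *shortest-path drawing* if the pieces into which the crossings cut the edges can be given positive lengths so that every edge is the unique shortest path between its endpoints.

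**Proposition 5.** *Shortest-path drawings and separable drawings of $K_n$ have length functions.*

*Proof.* In a shortest-path drawing, let $w(e)$ be the length of $e$. If $ab$ and $cd$ cross at $x$, then the paths $a,x,c$ and $b,x,d$ are longer than $ac$ and $bd$, respectively. This gives the first inequality of Definition 2, and the second is symmetric.

In a separable drawing, we imitate Crofton's formula and let $w(uv)$ be the number of splits containing exactly one of $u$ and $v$. Suppose that $ab$ crosses $cd$. No split meets $\{a,b,c,d\}$ in exactly $\{a,b\}$ or exactly $\{c,d\}$. Hence every split contributes at least as much to $w(ab)+w(cd)$ as to $w(ac)+w(bd)$. It contributes strictly more if it meets $\{a,b,c,d\}$ in $\{a,c\}$.

It remains to find one such split. The edge $cd$ crosses $\gamma_{ab}$ exactly once, so $c$ and $d$ lie on different sides of $\gamma_{ab}$. Let $A\ni c$ and $B\ni d$ be the sets of vertices in the two open sides. An edge of $D[A\cup\{a\}]$ has at most one point on $\gamma_{ab}$, so apart from $a$ it stays in the open side of $A$. The same holds for $B\cup\{b\}$. Thus $A\cup\{a\}$ is the required split. The second inequality is again symmetric. ∎

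Theorem 4 therefore gives a short proof of (H1) and (H2) for separable drawings, first shown in [4], and adds (b) and (c).

Next we combine length functions. Let $V$ be partitioned into two nonempty linearly ordered sets $L$ and $R$. We call $D$ a **sum** over $(L,R)$ if the following hold.

- **(S1)** For distinct $a,b,c\in L$, whether $ab$ crosses $cd$ does not depend on $d\in R$.
- **(S2)** The same holds with $L$ and $R$ exchanged.
- **(S3)** For $a<b$ in $L$ and $c<d$ in $R$, the only pair that may cross in $D[\{a,b,c,d\}]$ is $ad,bc$.

**Lemma 6.** *Let $D$ be a sum over $(L,R)$, and let $x\in L$ and $y\in R$. If $D[L\cup\{y\}]$ and $D[R\cup\{x\}]$ have length functions, then so does $D$.*

*Proof.* Let $w_L$ and $w_R$ be these length functions, and let $p(v)$ be the position of $v$ in its ordered set. Put $w=w_L$ inside $L$ and $w=w_R$ inside $R$. For $a\in L$ and $d\in R$, put
$$w(ad)=w_L(ay)+w_R(xd)+M-\varepsilon\,p(a)p(d),$$
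where $\varepsilon>0$ is small and $M$ is large. We check the inequalities on each set of four vertices. If all four lie in $L$ or all in $R$, the inequalities are inherited.

Suppose that three lie in $L$ and the fourth is $d\in R$. Each of the three pairings has exactly one edge at $d$, so the terms $w_R(xd)+M$ cancel. By (S1), what remains is a strict inequality for $w_L$, perturbed by $O(\varepsilon)$. The case of three vertices in $R$ is symmetric.

Finally, let $a<b$ lie in $L$ and $c<d$ in $R$. Then
$$w(ad)+w(bc)-w(ac)-w(bd)=\varepsilon\,(p(b)-p(a))\,(p(d)-p(c))>0,$$
and $w(ad)+w(bc)>w(ab)+w(cd)$ for large $M$. By (S3), nothing else is required. ∎

## 3 Plane Hamiltonian Cycles in Generalized Twisted Drawings

Let $D$ be a generalized twisted drawing of $K_n$. We record its crossings by signs on triples of vertices. A uniformity property of these signs will exhibit an extension of $D$ as a sum of two smaller drawings of the same kind.

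### 3.1 Signs of Triples

Use polar coordinates around $O$, with $r$ at angle $0$. Label the vertices $v_1,\dots,v_n$ so that their angles satisfy $0<\theta_1<\dots<\theta_n<2\pi$, and write $ij$ for the edge $v_iv_j$. For $i<j$, the edge $ij$ is the graph of a continuous function over the angular range $[\theta_j,\theta_i+2\pi]$. On a common ray, *above* means farther from $O$.

For $i<j<k$, set $s(i,j,k)=+$ if $v_k$ is above $ij$, and $s(i,j,k)=-$ otherwise. The edges $ij$, $ik$, and $jk$ are all defined over $[\theta_k,\theta_i+2\pi]$ and do not cross each other. Comparing them at the two ends of this range gives the following.

**Observation 7.** *If $s(i,j,k)=+$, then $v_i$ is below $jk$, and the three edges cross $r$ in the order $ij,ik,jk$, starting from $O$. If $s(i,j,k)=-$, then $v_i$ is above $jk$ and the order is reversed.*

In particular, reflecting $D$ in the line through $r$ reverses the labels and negates all signs.

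**Lemma 8.** *Let $i<j<k<l$.*

- *(a) If $s(i,j,k)=s(j,k,l)$, then $il$ crosses $jk$. Otherwise $ij$ crosses $kl$.*
- *(b) $s(i,j,l)=s(i,k,l)$.*
- *(c) If $s(i,j,k)=s(j,k,l)$, then $s(i,j,l)$ has the same value.*
- *(d) If $s(i,j,k)=s(j,k,l)=+$ and $j<m<k$, then $s(i,j,m)=+$ or $s(m,k,l)=+$.*

*Proof.* (a) The range of $il$ is contained in that of $jk$. If the two signs agree, then one of $v_i,v_l$ is above $jk$ and the other is below. Hence $il$ crosses $jk$.

The edges $ij$ and $kl$ are both defined over $[\theta_j,\theta_k]$. At $\theta_j$, the edge $ij$ is below $kl$ if and only if $s(j,k,l)=+$. At $\theta_k$, it is below $kl$ if and only if $s(i,j,k)=+$. If the signs differ, these two edges cross.

(b) By (a), the only crossing on these four vertices is not between $ik$ and $jl$. Both edges are defined over $[\theta_l,\theta_i+2\pi]$. At the first angle, $ik$ is below $jl$ if and only if $s(i,k,l)=+$. At the last angle, it is below $jl$ if and only if $s(i,j,l)=+$. So the two signs agree.

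(c) Suppose that both signs are $+$. On $r$, the edge $ij$ is below $jk$, which is below $jl$. Observation 7 then forces $s(i,j,l)=+$. The other case is symmetric.

(d) As in (a), the edge $ij$ is below $kl$ at $\theta_j$ and at $\theta_k$. If $s(i,j,m)=s(m,k,l)=-$, then $v_m$ is below $ij$ and above $kl$. So $ij$ is above $kl$ at $\theta_m$, and the two edges cross twice. ∎

By (b), the sign of a triple depends only on its first and last index. We may therefore call an interval $[i,l]$ with $l\ge i+2$ *positive* or *negative*.

**Lemma 9.** *Let $n\ge2$. After possibly reflecting $D$, there is an index $g\in\{1,\dots,n-1\}$ such that $s(i,j,l)=+$ for all $i<j<l$ with $i\le g<l$.*

*Proof.* The case $n=2$ is trivial. For $n\ge3$, reflect so that $[1,n]$ is positive. Suppose that no $g$ works. Then every pair $\{g,g+1\}$ lies in a negative interval, and hence in an inclusion-maximal one.

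By Lemma 8(c), two distinct maximal negative intervals share at most one index. None of them is $[1,n]$, so two of them have the form $[i,m]$ and $[m,l]$. Put $j=m-1$ and $k=m+1$. Then $i<j<m<k<l$, and by maximality $[i,k]$ and $[j,l]$ are positive. Thus
$$s(i,j,k)=s(j,k,l)=+\qquad\text{and}\qquad s(i,j,m)=s(m,k,l)=-,$$
contradicting Lemma 8(d). ∎

### 3.2 Decomposing the Drawing

Following [2], we extend $D$ by two vertices: the point $O$ and the point $Z$ at infinity. Join each $v_i$ to $O$ and to $Z$ along its ray, and use $r$ as the edge $OZ$. The result is a simple drawing $D^+$ of $K_{n+2}$.

Put $v_0=O$ and $v_{n+1}=Z$, and give the sign $+$ to every triple containing $0$ or $n+1$. With this convention, **Lemma 8(a) holds throughout $D^+$**. Indeed, let $1\le i<j<k\le n$. By Observation 7:

- If $s(i,j,k)=+$, then $Ov_k$ crosses $ij$, and $v_iZ$ crosses $jk$.
- If $s(i,j,k)=-$, then $Ov_i$ crosses $jk$, and $v_kZ$ crosses $ij$.

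Moreover, $OZ$ crosses every edge of $D$. These are exactly the crossings that Lemma 8(a) predicts.

**Theorem 10.** *For every generalized twisted drawing $D$ of $K_n$, $n\geq1$, the drawing $D^+$ has a length function. Moreover, for every $0\le k\le n$, it has a split consisting of $O$ and $k$ vertices of $D$.*

*Proof.* We use induction on $n$. For $n=1$ there are no crossings.

Let $n\geq2$. Both claims are invariant under reflection, so we may take $g$ as in Lemma 9. Put
$$L=\{v_0,\dots,v_g\},\qquad R=\{v_{g+1},\dots,v_{n+1}\},$$
both ordered by index. Every triple that meets both $L$ and $R$ has sign $+$.

We claim that $D^+$ is a sum over $(L,R)$. Apply Lemma 8(a) to four indices $i<j<k<l$.

- If exactly the first three belong to $L$, then $s(j,k,l)=+$. The crossing pair is then determined by $s(i,j,k)$, whatever $l$ is. This is (S1).
- If exactly the last three belong to $R$, the symmetric argument gives (S2).
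- If two belong to each set, then both signs are $+$ and $il$ crosses $jk$. This is (S3).

The subdrawings $D^+[L\cup\{Z\}]$ and $D^+[R\cup\{O\}]$ are the extensions of the generalized twisted drawings $D[\{v_1,\dots,v_g\}]$ and $D[\{v_{g+1},\dots,v_n\}]$. By induction and Lemma 6, $D^+$ has a length function.

By (S1) and (S3), every split $S\subseteq L$ of $D^+[L\cup\{Z\}]$ is a split of $D^+$. By (S2) and (S3), if $S$ is a split of $D^+[R\cup\{O\}]$ containing $O$, then $S\cup L$ is a split of $D^+$. By induction, these two constructions give the required splits for $k\le g$ and for $k\ge g$, respectively. ∎

For (H3) we need one result from the literature.

**Theorem 11** (García, Pilz, and Tejel [8]). *Let $C$ be a plane cycle in a simple drawing of $K_n$. If no diagonal of $C$ lies entirely in one given side of $C$, then all diagonals of $C$ lie entirely in the other side.*

*Proof of Theorem 1.* By Theorem 10, $D$ has a length function. Theorem 4 gives (H1) and (H2).

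For (H4), Theorem 10 provides a split $S$ of $D$ with $|S|=k$. Take a plane Hamiltonian cycle of $D[S]$. Any two vertices outside $S$ are joined by an edge that does not cross this cycle, so they lie on the same side of it.

For (H3), extend a plane Hamiltonian cycle to a maximal plane subdrawing $H$ with $E$ edges and $F$ faces. All faces of $H$ are bounded by cycles. Consider a face $f$ with $q\ge4$ boundary vertices. By maximality, no diagonal lies in $f$. By Theorem 11, the diagonals from one boundary vertex cut the complement of $f$ into $q-2$ regions, each bounded by a triangle of $D$.

The ray $r$ crosses each triangle of $D$ three times, so each triangle separates $O$ from $Z$. Each of the $q-2$ regions therefore contains exactly one of these two points. It follows that $q=4$ and $O\notin f$.

Thus all faces have size at most four, and the face containing $O$ is a triangle. Euler's formula gives $2E\le4F-1=4(2-n+E)-1$, and so $E\ge2n-3$. ∎

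Parts (b) and (c) of Theorem 4 also apply to every generalized twisted drawing.

## 4 Drawings That Cannot Be Untangled

We first recall a vertex doubling operation, which goes back to Harborth and Mengersen [9]. We then apply it to all vertices of a convex polygon at once, in such a way that each doubling depends on the next.

Let $v$ be a vertex of a simple drawing with rotation $u_1,\dots,u_t$. The starting point of this list can be chosen freely, and we call the angle between $u_t$ and $u_1$ the *gap*. Replace $v$ by two points $a,b$ in a small disk around $v$, so that $a$, $b$, and the points where the edges to $u_1,\dots,u_t$ leave the disk are in convex position, in this counterclockwise order. Join $a$ to $b$ by a segment. Join both to each $u_i$ by two curves that are straight inside the disk and run side by side along the old edge outside it, without crossing each other.

The new drawing is simple and has the following properties.

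- The rotations at $a$ and $b$ are $(b,u_1,\dots,u_t)$ and $(a,u_1,\dots,u_t)$.
- In every other rotation, $v$ is replaced by $a,b$, in this order.
- The edge $ab$ is uncrossed, and $au_i$ crosses $bu_j$ exactly when $i<j$.

It is a sum over $L=\{a<b\}$ and $R=\{u_t<\dots<u_1\}$. By Lemma 6, **doubling preserves the existence of a length function**.

**Theorem 12** (Kynčl [10], with Ábrego et al. [1]; see [6]). *A system of rotations on at least five vertices belongs to a simple drawing of the complete graph if and only if each of its restrictions to five vertices does.*

*Proof of Theorem 3.* Take vertices $a_i,b_i$ with indices modulo $k$. Call $\{a_i,b_i\}$ *pair $i$*, and call the edge $a_ib_i$ a *rung*. Let $\Omega$ be the cyclic order $(a_0,b_0,a_1,b_1,\dots,a_{k-1},b_{k-1})$.

The rotation at $a_i$ is obtained from $\Omega$ by deleting $a_i$ and moving $b_i$ to the position between $a_{i+1}$ and $b_{i+1}$. The rotation at $b_i$ is obtained by deleting $b_i$ and moving $a_i$ to that position.

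*Existence and Property 2.* Delete one vertex. By cyclic symmetry, we may assume that it belongs to pair $0$. Let $c_0$ be the remaining vertex of that pair.

Start with a straight-line drawing on points $c_0,\dots,c_{k-1}$ in counterclockwise convex position. Double $c_{k-1}$ into $a_{k-1},b_{k-1}$, with the gap just after $c_0$ if $c_0=a_0$, and just before $c_0$ if $c_0=b_0$. Then, for $i=k-2,\dots,1$, double $c_i$ into $a_i,b_i$, with the gap between $a_{i+1}$ and $b_{i+1}$. This produces exactly the prescribed rotations on the remaining $2k-1$ vertices.

Hence every proper restriction of our rotation system belongs to a simple drawing that has a length function. Since $2k\ge6$, Theorem 12 yields a simple drawing $P_k$ of the whole system. Rotations determine crossings, so Property 2 holds.

*Crossings.* On four vertices from four different pairs, the rotations agree with $\Omega$. So their edges cross as in convex position with the order $\Omega$.

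Now consider a set $\{a_i,b_i,u,u'\}$ in which $\{u,u'\}$ is not pair $i-1$. The rotation at $a_i$, read after $b_i$, is
$$b_{i+1},\ a_{i+2},\ b_{i+2},\ \dots,\ a_{i-1},\ b_{i-1},\ a_{i+1}.$$
Suppose that $u$ precedes $u'$ in this list. Then the four rotations are those of convex position in the order $a_i,b_i,u,u'$. Thus
$$a_iu\ \text{ crosses }\ b_iu'.\tag{1}$$
The set consisting of pairs $i$ and $i-1$ is covered by (1) with $i-1$ in place of $i$, because $k\ge3$. In particular, no rung is crossed.

The list begins with $b_{i+1}$ and ends with $a_{i+1}$. So for either vertex $u$ of pair $i-1$, rule (1) gives
$$a_ib_{i+1}\ \text{ crosses }\ b_iu,\qquad\qquad b_ia_{i+1}\ \text{ crosses }\ a_iu.\tag{2}$$

*Property 1.* Let $\mathcal H$ be the nonempty set of Hamiltonian cycles that consist of all rungs and, for each $i$, one *link* between pairs $i$ and $i+1$.

No cycle in $\mathcal H$ is plane. Such a cycle enters each pair at one vertex and leaves it at the other. If every link joined two $a$-vertices or two $b$-vertices, the two kinds of links would alternate around the cycle. This is impossible because $k$ is odd. Hence some link is $a_ib_{i+1}$ or $b_ia_{i+1}$. The preceding link ends at the other vertex of pair $i$, so by (2) the two links cross.

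On the other hand, $\mathcal H$ is closed under uncrossing steps. Rungs are uncrossed, and links involving four different pairs do not cross. So every crossing is between the two links at some pair $i$. Exchanging their endpoints $a_i$ and $b_i$ gives another cycle in $\mathcal H$. This exchange is the uncrossing step, since only one other pairing of the four endpoints gives a Hamiltonian cycle.

Thus uncrossing never leaves $\mathcal H$ and never reaches a plane cycle. By Theorem 4(a), $P_k$ has no length function.

*Matchings of $P_3$.* A perfect matching without rungs has one edge between any two pairs. Together with the rungs it forms a cycle in $\mathcal H$, so it has a crossing. Each rung is the only rung of exactly two perfect matchings, and by (1) exactly one of these is plane. The three rungs form one more plane perfect matching. The total is four, while Theorem 4(c) gives at least five for straight-line drawings. ∎

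By Proposition 5, no $P_k$ is a shortest-path drawing. The obstruction concerns uncrossing, not the existence of plane cycles. For example, (1) shows that $a_0a_1b_1b_0b_2a_2$ is a plane Hamiltonian cycle of $P_3$, and this cycle omits a rung.

## 5 Conclusion and Outlook

Generalized twisted drawings, extended by their two poles, decompose recursively as sums. This proves the conjecture of [2] and the three strengthenings (H2), (H3), and (H4) for this class. The same notion of length treats separable drawings, shortest-path drawings, and all drawings built from these classes by sums.

Theorem 3 shows that a proof of Rafla's conjecture cannot rely on uncrossing steps alone, whatever rule selects the steps and whatever potential measures progress. In $P_k$, the obstruction involves every vertex.

Both generalized twisted drawings and the drawings $P_k$ have a crossing in every $K_4$. This suggests the following case of Rafla's conjecture as a next step.

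**Problem 13.** Does every simple drawing of $K_n$ with $\binom n4$ crossings contain a plane Hamiltonian cycle?

The drawing $P_3$ shows that part (c) of Theorem 4 fails without a length function. We do not know whether part (b) does.

**Problem 14.** Does every simple drawing of $K_n$ contain a plane spanning tree for every degree sequence of a tree?
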